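\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Friendly measures and sparse equidistribution]{Friendly measures and the sparse equidistribution conjectures of Shah and Margulis}
\author{Claude}
\date{Autonomous unpublished manuscript}

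\begin{abstract}
Let $\Gamma$ be a lattice in $\SL_2(\R)$ and let $(s_k)$ be any uniformly discrete sequence in $\SL_2(\R)$ of at most polynomial growth. We prove that $(s_kz)$ equidistributes in $\SL_2(\R)/\Gamma$, at a polynomial rate, for almost every $z$ with respect to every absolutely decaying Federer measure. The same holds for analytic pushforwards of such measures under a transversality condition. In particular, the equidistribution of horocycle orbits at polynomial times and at prime times, conjectured by Shah and Margulis, holds almost everywhere on fractals of arbitrarily small dimension. No self-similarity is assumed of the measure, and no arithmetic structure of the sequence or the lattice. The main step shows that a large finite set of points on an expanding circle acquires almost full dimension and then retains it, for all but exponentially few positions of the circle.
\end{abstract}

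\maketitle
\tableofcontents

\section{Introduction}

The theory of friendly measures asks which Lebesgue almost sure statements of Diophantine approximation and homogeneous dynamics survive on manifolds and fractals. Building on \cite{KM98}, Kleinbock, Lindenstrauss and Weiss \cite{KLW} proved strong extremality for absolutely decaying Federer measures and their nondegenerate pushforwards. The $p$-adic theory was begun by Kleinbock and Tomanov \cite{KT}, whose conjecture on pushforwards was proved by Beresnevich, Datta and Ghosh \cite{BDG}. In dynamical terms these are nondivergence theorems: a typical orbit does not travel far into the cusp.

One would like to replace nondivergence by equidistribution. For self-similar measures this was achieved with a rate by B\'enard, He and Zhang \cite{BHZ,BHZ2}; see also \cite{Shao} for nonlinear images. For the whole class of measures in \cite{KLW}, equidistribution of diagonal orbits is false, because such a measure can be carried by badly approximable numbers (see \cite{FSU}). We show that in $\SL_2(\R)$ this failure disappears once the averaging set contains polynomially many group elements, whatever those elements are.

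The best known problems of this kind concern the horocycle flow. Shah \cite{Sh} and Margulis \cite{Ma} asked whether every non-periodic horocycle orbit remains equidistributed when sampled at polynomial or prime times, and it is conjectured that it does. For Haar almost every point this follows from the ergodic theorems of Bourgain \cite{Bo89} and Wierdl \cite{Wi}. For all points of a compact quotient, Venkatesh \cite{Ve} treated the times $k^{1+\gamma}$ with $\gamma$ small; see also \cite{TV,FFT}. Partial results on primes are in \cite{SU,FKR}. The result closest to ours is due to Katz \cite{Ka}, who showed that the exceptional set for polynomial times does not have full Hausdorff dimension. That covers measures of sufficiently large dimension. Here the dimension may be arbitrarily small.

\section{Main results}

Let $G=\SL_2(\R)$, let $\Gamma$ be a lattice in $G$, and let $m_X$ be the invariant probability measure on $X=G/\Gamma$. We write
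$$
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
R_y=\begin{pmatrix}\cos y&\sin y\\-\sin y&\cos y\end{pmatrix}.
$$
A sequence $(s_k)$ in $G$ is \emph{uniformly discrete} if some neighbourhood of the identity contains no $s_ks_l^{-1}$ with $k\neq l$. In that case $\|s_k\|\to\infty$, so every limit point of $s_k/\|s_k\|$ is a matrix of rank one. The remaining definitions are in Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $(s_k)$ be a uniformly discrete sequence in $G$ with $\|s_k\|\ll k^A$ for some $A\ge1$. Let $\mu$ be an absolutely decaying Federer measure on a connected open set $U\subset\R^d$, and let $f:U\to G$ be analytic. Suppose that
\begin{equation}\label{trans}
x\mapsto\ker\bigl(Mf(x)\bigr)\ \text{ is nonconstant for every limit point $M$ of }s_k/\|s_k\|.
\end{equation}
Then for $\mu$-almost every $x$ there are $C,c>0$ such that
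$$
\Bigl|\frac1N\sum_{k=1}^N\varphi\bigl(s_kf(x)\Gamma\bigr)-\int\varphi\,dm_X\Bigr|\le CN^{-c}\|\varphi\|_{\Lip}
$$
for all $N\ge1$ and all bounded Lipschitz functions $\varphi$ on $X$.
\end{theorem}

Condition \eqref{trans} holds for every sequence if $f(U)$ is not contained in a coset $Pg$ of a Borel subgroup $P$. In particular it is automatic when $f$ is a chart of $G$, that is, for absolutely decaying Federer measures on $X$ itself. For the horocycle flow we obtain the following.

\begin{theorem}\label{shah}
Let $\mu,U$ be as in Theorem~\ref{main}, and let $f:U\to G$ be an analytic map whose second row has nonconstant direction. Let $(t_k)$ be real numbers with $\inf_{k\ne l}|t_k-t_l|>0$ and $|t_k|\ll k^A$. Then for $\mu$-almost every $x$ the sequence $u(t_k)f(x)\Gamma$ is equidistributed in $X$, at a polynomial rate.
\end{theorem}

After discarding finitely many terms, this applies to $k^\gamma$ for every $\gamma\ge1$, and to the values of any nonconstant real polynomial at the positive integers or at the primes. One may take $f(x)=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)g$ with any $g\in G$. The measure $\mu$ may be the natural measure on the middle-third Cantor set, or on the set of numbers with partial quotients $1$ and $2$.

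We also record a Diophantine consequence. Here $|\cdot|_\Z$ is the distance to the nearest integer.

\begin{theorem}\label{dioph}
Let $\mu$ be an absolutely decaying Federer measure on $\R$, and let $r_k\in[0,1]$ satisfy $|r_k-r_l|\ge k^{-A}$ for all $l<k$. Then for $\mu$-almost every $x$ there is $c>0$ such that
$$
\inf_{q\in\N}\,q\,|q(x+r_k)|_\Z\le k^{-c}\qquad\text{for infinitely many }k.
$$
\end{theorem}

If the $r_k$ are rational and $\mu$ is carried by badly approximable numbers, each of these infima is positive.

\subsection{Difficulties for general measures and sequences}

\begin{itemize}
\item Decay of matrix coefficients bounds the Haar measure of the exceptional set at time $N$ by a small power of $N$. Such a set can contain the entire support of a measure of small dimension.
\item The measure $\mu$ is not stationary for a random walk. The arguments of \cite{BH,BHZ} average over the steps of a walk, whereas we need a conclusion for almost every individual $x$.
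\item The expanded measures $a_t u(\mu)\Gamma$ need not equidistribute. So equidistribution must come from the sequence, about which we know only its size.
\item The sequence may help only during a short range of scales, long before the scale at which the conclusion is required. Mixing cannot bridge this gap.
\end{itemize}

\subsection*{Remarks}
\begin{enumerate}
\item We do not prove the conjectures of Shah and Margulis for every starting point. If \eqref{trans} could be dropped, they would be the case $f(x)=u(x)g$. For nonuniform $\Gamma$ it cannot be dropped outright, because of closed horocycles.
\item Some growth condition is necessary. Take $\Gamma=\SL_2(\Z)$, $s_k=a_k$, $f=u$, and $\mu$ carried by badly approximable numbers.
\item Only the group $\SL_2(\R)$ is treated. We make no claim for groups of higher dimension or for $p$-adic groups.
\end{enumerate}

\section{Preliminaries}\label{prelim}

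\subsection{Good functions and decaying measures}
We use the terminology of \cite{KLW,BDG}. Let $\mu$ be a locally finite Borel measure and $V\subset\R^d$ an open set. A function $g$ is \emph{absolutely $(C,\alpha)$-good} on $V$ if
$$
\mu\{x\in B':|g(x)|<\rho\}\le C\Bigl(\frac{\rho}{\sup_{B'}|g|}\Bigr)^{\alpha}\mu(B')
$$
for all $\rho>0$ and all open balls $B'\subset V$ centred in $\supp\mu$. We call $\mu$ \emph{absolutely decaying and Federer} if almost every point has a neighbourhood $V$ with two properties. All affine functions are absolutely good on $V$ with common constants, and $\mu(3B')\ll\mu(B')$ for balls $B'$ centred in $\supp\mu$ with $3B'\subset V$.

\begin{lemma}\label{good}
Let $\mu$ be absolutely decaying and Federer on a connected open set $U$, and let $\mathcal V$ be a finite-dimensional space of analytic functions on $U$. Then $\mu$-almost every point has a neighbourhood on which all elements of $\mathcal V$ are absolutely $(C,\alpha)$-good, for some $C,\alpha>0$.
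\end{lemma}

\begin{proof}
By \cite[Proposition 7.3]{KLW}, which is the real case of \cite[Proposition 4.1]{BDG}, the conclusion holds for the span of $1,g_1,\dots,g_n$ whenever the smooth map $(g_1,\dots,g_n)$ is nondegenerate at the point. Take $1,g_1,\dots,g_n$ to be a basis of $\mathcal V+\R$. By analyticity the resulting map is nondegenerate everywhere.
\end{proof}

\subsection{The homogeneous space}\label{space}
Give $G$ a right-invariant Riemannian metric and $X$ the quotient metric. Then $g\in G$ acts on $X$ with Lipschitz constant at most $\|\Ad g\|$. Let $\inj(z)$ be the injectivity radius at $z$, and let $\|\varphi\|_{\Lip}$ be the sum of the supremum norm and the Lipschitz constant. Test functions are real valued. By exponential mixing (see \cite[Appendix]{KM96}) there is $c_0>0$ such that, whenever $\int\varphi\,dm_X=0$,
\begin{equation}\label{mixing}
|\langle\varphi\circ g,\varphi\rangle|\ll\|g\|^{-c_0}\|\varphi\|_{\Lip}^2\qquad(g\in G).
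\end{equation}

We use the standard description of the cusps. There is a $\Gamma$-invariant set $\Xi\subset\R^2$, empty if $X$ is compact, which is bounded away from $0$ and satisfies
\begin{equation}\label{cusp}
|v\wedge v'|\ge1\quad(v,v'\in\Xi,\ v\ne\pm v'),\qquad
\inj(g\Gamma)\gg\min\Bigl(1,\inf_{v\in\Xi}\|gv\|^2\Bigr).
\end{equation}

For a point $Y$ of a Euclidean space, $[Y]_s$ denotes the dyadic cube of side $2^{-\lfloor s/\log2\rfloor}\asymp e^{-s}$ containing $Y$. For $z\in X$, $[z]_s$ denotes the cell containing $z$ in the Voronoi partition of a fixed maximal $e^{-s}$-separated subset of $X$. For $s,r\ge0$, a ball of radius $O(e^{-s})$ in $X$ meets $O(e^{3r})$ cells of level $s+r$.

\subsection{The projection theorem}
The next result is due to Bourgain \cite{Bo10}. We use it in the form of He \cite[Theorem 1]{He}, for projections of $\R^3$ to lines.

\begin{theorem}\label{bourgain}
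For $\kappa,\gamma>0$ there is $\varepsilon_0>0$ such that the following holds for all small $\delta$. Let $\cA$ be a nonempty set of dyadic $\delta$-cubes in $[0,1]^3$, and let $\nu$ be a probability measure on the unit sphere. Suppose that $\#\cA\le\delta^{-3+\gamma/2}$, and that for all $\rho\ge\delta$:
\begin{itemize}
\item a ball of radius $\rho$ meets at most $\delta^{-\varepsilon_0}\rho^\kappa\#\cA$ cubes of $\cA$;
\item the $\rho$-neighbourhood of a plane through $0$ has $\nu$-measure at most $\delta^{-\varepsilon_0}\rho^\kappa$.
\end{itemize}
Then for $\theta$ outside a set of $\nu$-measure at most $\delta^{\varepsilon_0}$, and every $\cA'\subset\cA$ with $\#\cA'\ge\delta^{\varepsilon_0}\#\cA$, at least $\delta^{-\varepsilon_0}(\#\cA)^{1/3}$ intervals of length $\delta$ are needed to cover the orthogonal projection of $\cA'$ to $\R\theta$.
\end{theorem}

In \cite{He} the exponent $\log\#\cA/\log(1/\delta)$ is prescribed up to a small error. Our hypotheses confine it to $[\kappa/2,3-\gamma/2]$, so the uniform statement follows by compactness.

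\section{Proofs of Theorems \ref{main}, \ref{shah} and \ref{dioph}}\label{reduction}

Assume the hypotheses of Theorem~\ref{main}. Let $\mathcal V$ be spanned by the affine functions and the entries of $f$ and of $(\partial_if)f^{-1}$, $1\le i\le d$. By Lemma~\ref{good} it suffices to work on a ball $B$ centred in $\supp\mu$ such that $10B\subset U$ and all elements of $\mathcal V$ are absolutely $(C,\alpha)$-good on $10B$. We normalise so that $\mu(B)=1$.

Let $w_y=(\cos y,\sin y)$ be the first row of $R_y$. Consider the set of $y\in[0,2\pi]$ for which $w_yf(\cdot)v$ vanishes identically for some unit vector $v$. It is closed. By \eqref{trans} it is disjoint from the compact set of $y$ for which $w_y$ spans the row space of a limit point of $s_k/\|s_k\|$. Fix a compact neighbourhood $\Omega$ of the second set in $[0,2\pi]$ that is disjoint from the first. From now on, implied constants may depend on $\Gamma,\mu,f,B,\Omega$.

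\begin{proposition}\label{key}
For every $\eta>0$ there is $c>0$ such that the following holds for all large $T$. Let $\cY\subset\Omega$ be an $e^{-T}$-separated set with $\#\cY\ge e^{\eta T}$, and let $\|\varphi\|_{\Lip}\le1$ and $\int\varphi\,dm_X=0$. Then
\begin{equation}\label{keyeq}
\int_B\Bigl|\frac1{\#\cY}\sum_{y\in\cY}\varphi\bigl(a_TR_yf(x)\Gamma\bigr)\Bigr|\,d\mu(x)\le e^{-cT}.
\end{equation}
\end{proposition}

We prove this in Sections~\ref{setup}--\ref{end}.

\subsection{Proof of Theorem \ref{main} using Proposition \ref{key}}
Let $D_N(x,\varphi)$ be the left side of the inequality in the theorem. Since $\{g:\|g\|\le R\}$ has volume $O(R^2)$, uniform discreteness shows that only $O(N^{1/2})$ indices satisfy $\|s_k\|^2\le N^{1/2}$. For the other $k\le N$, the Cartan decomposition gives
$$
s_k=b_k\,a_{T_k}R_{y_k},\qquad T_k\in\Z,\qquad \tfrac13\log N\le T_k\le3A\log N,
$$
with $b_k$ in a fixed compact set, provided $N$ is large. All but $O(1)$ of the $y_k$ lie in $\Omega$. If $T_k=T_l$ and $|y_k-y_l|\le e^{-T_k}$, then $s_ls_k^{-1}$ is bounded, so each $k$ has $O(1)$ such $l$.

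Hence these indices split into $O(N^{3/10}\log N)$ classes, in each of which $T_k=T$ is constant, the $y_k$ are $e^{-T}$-separated, and the $b_k$ lie within $N^{-1/10}$ of one element $b$. Discard the classes with fewer than $N^{1/2}$ members. To each remaining class apply Proposition~\ref{key}, with $\eta=1/(6A)$ and a multiple of the function $\varphi\circ b-\int\varphi\,dm_X$. For some $c'>0$ we obtain
\begin{equation}\label{L1}
\int_BD_N(x,\varphi)\,d\mu(x)\ll N^{-c'}\|\varphi\|_{\Lip}.
\end{equation}

To make this uniform in $\varphi$, put $\rho=N^{-c'/5}$. Choose $O(\rho^{-3})$ functions $\psi_i\ge0$, supported on balls of radius $\rho$, with $\|\psi_i\|_{\Lip}\ll\rho^{-1}$ and $\sum\psi_i\le1$, and with equality on $\{\inj\ge\rho\}$. The complement of this set has Haar measure $O(\rho)$. Thus
$$
D_N^*(x):=\sup_{\|\varphi\|_{\Lip}\le1}D_N(x,\varphi)\ll\rho+\sum_iD_N(x,\psi_i),
$$
and \eqref{L1} gives $\int_BD_N^*\,d\mu\ll N^{-c'/5}$. Let $N_i=i^p$ with an integer $p>10/c'$. By the Borel--Cantelli lemma, almost every $x\in B$ satisfies $D^*_{N_i}(x)\le N_i^{-c'/10}$ for large $i$. Finally, $D_N^*\le D^*_{N_i}+O(1/i)$ for $N_i\le N<N_{i+1}$. \qed

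\subsection{Proof of Theorem \ref{shah} using Theorem \ref{main}}
Take $s_k=u(t_k)$. Every limit point of $s_k/\|s_k\|$ is $\pm\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so \eqref{trans} is the assumption on the second row. \qed

\subsection{Proof of Theorem \ref{dioph} using Theorem \ref{main}}
Take $\Gamma=\SL_2(\Z)$, $f=u$ and $s_k=a_{A\log k}u(r_k)$. For $l<k$ we have
$$
s_ks_l^{-1}=u\bigl(k^A(r_k-r_l)\bigr)a_{A\log(k/l)},
$$
so the sequence is uniformly discrete. The row space of each limit point is spanned by some $(1,r)$, so \eqref{trans} holds.

For small $\rho$ there is $\varphi\ge0$ with $\|\varphi\|_{\Lip}\ll1$ and $\int\varphi\,dm_X\gg\rho^2$, supported on lattices having a nonzero vector shorter than $\rho$. Take $\rho=N^{-c/3}$ and apply Theorem~\ref{main} at $N$ and $2N$. For large $N$ we find $k\in(N,2N]$ and $(p,q)\in\Z^2\setminus\{0\}$ with
$$
k^{A/2}|p+q(x+r_k)|<\rho,\qquad k^{-A/2}|q|<\rho.
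$$
Then $q\ne0$, and multiplying the two inequalities proves the theorem, with a smaller $c$. \qed

\section{Notes on the proof of Proposition \ref{key}}

This section is for orientation and is not used later.

\subsection{The case of squares}
Let $s_k=u(k^2)$ with $k\asymp N$. Then $T$ is about $4\log N$, and the angles $y_k$ fill an interval of length about $N^{-2}$ with gaps about $N^{-3}$. Follow the finite set $\{a_tR_{y_k}f(x)\Gamma\}$ as $t$ increases. Between $2\log N$ and $3\log N$ it finely samples a long arc, and so it spreads out. During the remaining time $\log N$ it is just a finite set moved by the geodesic flow, and it could bunch up again. We must show that this is unlikely.

\subsection{Retaining dimension}
Reveal the digits of $x$ as $t$ increases. Over a time $\tau$, points with nearby angles are all moved by almost the same element $a_\tau u(\xi)$, where $\xi$ depends on the new digits. Absolute decay makes $\xi$ non-concentrated. Let $h_t(s)$ be the information in the position of a point at resolution $e^{-s}$. We show that, up to small errors,
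$$
h_{t+\tau}(s)\ge\tfrac13\bigl(h_t(s-\tau)+h_t(s)+h_t(s+\tau)\bigr).
$$
This is a discrete heat inequality without drift. The mean of $h_t$ over a range of scales of length $L$ drops by $O(\tau^2/L)$ per step, hence by $O(T\tau/L)$ in total. We may take $\tau$ to be as small a multiple of $T$ as we please, so almost nothing is lost.

\subsection{Gaining dimension}
An arbitrary set $\cY$ need not sample any arc finely. However, its branching function is Lipschitz, so it has a positive derivative somewhere. Near that scale Theorem~\ref{bourgain} adds a positive term to the heat inequality, until the dimension is almost full.

\subsection{Sources of the ideas}
Raising the dimension by projection theorems and finishing with a spectral gap is the scheme of \cite{LMW,BH,BHZ}, which has its roots in \cite{BFLM}. Splitting a box into layers, with a trivial projection bound in one layer and Bourgain's bound in another, follows the multislicing method of B\'enard and He \cite{BH}. Working layer by layer with information is in the spirit of \cite{HS}. The last step is a form of Venkatesh's argument \cite{Ve}, and Lemma~\ref{nondiv} is the usual nondivergence argument of \cite{KM98,KLW}. What we add is to run the scheme conditionally on the digits of $x$, to feed it from the branching of $\cY$, and to retain the dimension for long times.

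\section{Information and the random model}\label{setup}

\subsection{Notation}
We argue by contradiction along a sequence $T\to\infty$. All times and scales below are fixed multiples of $T$, and only finitely many of them are used. An event is \emph{negligible} if its probability is at most $e^{-cT}$ for some $c>0$ and all large $T$ in the sequence. For real random variables we write $F\preceq F'$ if the event $F>F'+\varepsilon T$ is negligible for every $\varepsilon>0$. We write $F\approx F'$ if $F\preceq F'\preceq F$.

For discrete random variables $V,W$, let $\iota(V\mid W)$ be the random variable that equals $-\log\PP(V=v\mid W=w)$ on the event $\{V=v,\,W=w\}$. It is nonnegative and obeys the chain rule
$$
\iota(V,V'\mid W)=\iota(V\mid W)+\iota(V'\mid V,W).
$$

\begin{lemma}\label{info}
\textup{(a)} $\iota(V\mid W,W')\preceq\iota(V\mid W)$.

\textup{(b)} Suppose that for every $\varepsilon>0$, outside a negligible event, $V$ takes at most $e^{(b+\varepsilon)T}$ values for each value of $W$. Then $\iota(V\mid W)\preceq bT$.
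\end{lemma}

\begin{proof}
The exponential of $\iota(V\mid W,W')-\iota(V\mid W)$ has expectation at most $1$, so (a) follows from Markov's inequality. In (b), those permitted values that have conditional probability below $e^{-(b+2\varepsilon)T}$ carry total probability at most $e^{-\varepsilon T}$.
\end{proof}

If the hypothesis of (b) holds with $b=0$, we say that $W$ \emph{essentially determines} $V$. By the chain rule, adjoining an essentially determined variable to either argument of $\iota$ does not change it, up to $\approx$.

\subsection{The branching function}
Suppose that Proposition~\ref{key} fails for some $\eta$. Then along a sequence $T\to\infty$ there are $\cY$ and $\varphi$ for which the left side of \eqref{keyeq} is at least $e^{-o(T)}$.

\begin{lemma}\label{branch}
After passing to a subsequence and replacing $\cY$ by a subset, we may assume that the left side of \eqref{keyeq} is still at least $e^{-o(T)}$, and that a uniformly chosen $y\in\cY$ satisfies
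\begin{equation}\label{beta}
\iota([y]_{\omega T})\approx\beta(\omega)T\qquad(0\le\omega\le1).
\end{equation}
Here $\beta$ is nondecreasing and $1$-Lipschitz, $\beta(0)=0$ and $\beta(1)\ge\eta$.
\end{lemma}

\begin{proof}
Let $n=\lfloor\sqrt T\rfloor$ and partition $\cY$ according to the integer parts of $\iota([y]_{iT/n})$, $0\le i\le n$. There are $e^{o(T)}$ classes. By the triangle inequality, some class $\cY'$ has relative size $e^{-o(T)}$ and gives a left side of \eqref{keyeq} that is at least $e^{-o(T)}$.

On $\cY'$ these integer parts, divided by $T$, define a bounded nondecreasing step function of $\omega=i/n$. By Helly's theorem it converges pointwise along a subsequence, to a function $\beta$. Since $\cY'$ is not contained in any negligible event, Lemma~\ref{info}(b) shows that $\beta(0)=0$ and that $\beta$ is $1$-Lipschitz. Separation gives $\beta(1)\ge\eta$.

Let $\PP'$ and $\PP$ be the laws of $[y]_{\omega T}$ for $y$ uniform in $\cY'$ and $\cY$ respectively. Then $\PP'\le e^{o(T)}\PP$, and the values where $\PP'\le e^{-\varepsilon T}\PP$ have total $\PP'$-mass at most $e^{-\varepsilon T}$. So the two information functions agree up to $\approx$ when $y$ is uniform in $\cY'$. Rounding $\omega T$ to a multiple of $T/n$ is harmless by Lemma~\ref{info}(b). This gives \eqref{beta} for $\cY'$.
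\end{proof}

Since $\beta$ is absolutely continuous, we can fix $\omega_0\in(0,1)$ at which $\beta$ is differentiable with $\beta'(\omega_0)\ge\eta/2$.

\subsection{Choice of constants}\label{constants}
We fix the following, in order.
\begin{enumerate}
\item $c_1=\frac14\min(c_0,\alpha)$ and $\kappa=\min(\eta/8,\alpha/2,1)$.
\item The reciprocal $\gamma$ of an integer, with $\gamma\le\min(c_1/26,1/10)$.
\item The constant $\varepsilon_0$ of Theorem~\ref{bourgain}, $\varepsilon_1=\varepsilon_0/3$, and an integer $n_0\ge4/\varepsilon_0$.
\item An integer $m\ge\max(8/\gamma,\,2/(\varepsilon_1\gamma))$ with $\gamma m\in\Z$, and $J=\lceil14m/(\varepsilon_1\gamma)\rceil$.
\item A small $\lambda>0$. Put $L=\lambda T$, $\tau_0=L/m$ and $t_j=\omega_0T+j\tau_0$ for $0\le j\le J$.
\end{enumerate}
We take $\lambda$ so small that $t_0\ge10L$, that $t_J+4L\le T$, and that
\begin{equation}\label{slope}
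T\Bigl(\beta\bigl(\tfrac{t+r}T\bigr)-\beta\bigl(\tfrac tT\bigr)\Bigr)\ge2\kappa r
\qquad\text{if } t_0\le t<t+r\le t_J+4L\ \text{ and }\ r\ge\tau_0/n_0.
\end{equation}
The last requirement can be met because $\beta$ is differentiable at $\omega_0$ and the ratio of $t_J+4L-t_0$ to $\tau_0/n_0$ does not depend on $\lambda$.

\subsection{The model}
Choose $x$ according to $\mu|_B$ and, independently, $y$ uniformly from $\cY$. Let $x_t$ be a point of $[x]_t\cap B\cap\supp\mu$ depending only on $[x]_t$. Let $\bar y$ be a point of $[y]_{10L}\cap\Omega$ depending only on $[y]_{10L}$. For $t_0\le t\le T$ define
$$
\cF_t=([x]_t,\bar y),\qquad z_t=a_tR_yf(x_t)\Gamma,\qquad h_t(s)=\iota([z_t]_s\mid\cF_t).
$$
The conditional law of $y$ given $\cF_t$, or even given $(x,\bar y)$, depends only on $\bar y$. We use this repeatedly.

\section{Consequences of absolute decay}

Let $\ell_{x,y}$ be the linear form on $\R^d$ that sends $v$ to the upper right entry of $R_y\,(\partial_vf)(x)f(x)^{-1}R_y^{-1}$. If $\ell_{x,y}=0$ for all $x\in B$, then the direction of $w_yf(x)$ is constant on $U$, and so $y\notin\Omega$. By analyticity and compactness,
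\begin{equation}\label{sup}
\sup_{x\in B}\|\ell_{x,y}\|\gg1,\qquad\sup_{x\in B}|w_yf(x)v|\gg\|v\|\qquad(y\in\Omega,\ v\in\R^2).
\end{equation}

\begin{lemma}\label{nondiv}
For $t_0\le t\le T$ and $\varepsilon>0$, the event $\inj(z_t)<e^{-\varepsilon T}$ is negligible.
\end{lemma}

\begin{proof}
Fix $y\in\Omega$ and put $g(x)=a_tR_yf(x)$. The element $g(x)g(x_t)^{-1}$ is bounded. By \eqref{cusp}, it therefore suffices to show for $\rho<1$ that the set $S$ of $x\in B\cap\supp\mu$ with $\|g(x)v\|<\rho$ for some $v\in\Xi$ has measure $O(\rho^\alpha)$.

Take such $x$ and $v$. By \eqref{sup}, $\sup_B\|g(\cdot)v\|\gg e^{t/2}$, which exceeds $1$ for large $T$. Let $B_x\subset3B$ be the largest open ball centred at $x$ on which $\|g(\cdot)v\|<1$. By \eqref{cusp}, $\|g(\cdot)v'\|>1$ on $B_x$ for all $v'\in\Xi\setminus\{\pm v\}$. Some coordinate of $g(\cdot)v$ has supremum at least $1/2$ in absolute value on $B_x$, and this coordinate lies in $\mathcal V$. Hence $\mu(S\cap B_x)\ll\rho^\alpha\mu(B_x)$. The Besicovitch covering theorem finishes the proof.
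\end{proof}

The part of $X$ where $\inj\ge e^{-s}$ meets $O(e^{3s})$ cells of level $s$. So Lemmas~\ref{info} and~\ref{nondiv} give, for $s\ge\gamma L/2$ and $r\ge0$,
\begin{equation}\label{lip}
0\le h_t(s)\preceq3s,\qquad 0\preceq h_t(s+r)-h_t(s)\preceq3r.
\end{equation}

\begin{lemma}\label{step}
Let $t\ge t_0$, $0<\tau\le L$ and $t+\tau\le T$. Let $x'$ be either $x_{t+\tau}$ or $x$, and put $\xi=e^t\ell_{x_t,\bar y}(x'-x_t)$. Then $|\xi|\ll1$ and
\begin{equation}\label{recursion}
\operatorname{dist}\bigl(a_{t+\tau}R_yf(x')\Gamma,\ a_\tau u(\xi)z_t\bigr)\ll e^{-9L}.
\end{equation}
Moreover, for every $\varepsilon>0$, outside a negligible set of values of $\cF_t$,
\begin{equation}\label{frostman}
\PP(|\xi-b|\le\rho\mid\cF_t)\le e^{\varepsilon T}\rho^\alpha\qquad\text{for all }b\in\R,\ \rho\ge e^{-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|x'-x_t\|\ll e^{-t}$. Conjugation by $a_t$ multiplies the upper right entry of a matrix by $e^t$ and does not increase the others. So Taylor's formula gives
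$$
a_tR_yf(x')f(x_t)^{-1}R_y^{-1}a_{-t}=u\bigl(e^t\ell_{x_t,y}(x'-x_t)\bigr)+O(e^{-t})=u(\xi)+O(e^{-10L}).
$$
Applying this element and then $a_\tau$ to $z_t$ gives \eqref{recursion}.

The coefficients of $\ell_{x,\bar y}$, as functions of $x$, lie in $\mathcal V$. By \eqref{sup} and goodness, $\|\ell_{x_t,\bar y}\|\ge e^{-\varepsilon T}$ outside a negligible event. Let $B'$ be a ball centred at $x_t$ that contains $[x]_t$ and has radius a fixed multiple of $e^{-t}$. These balls have bounded overlap, so $\mu([x]_t\cap B)\ge e^{-\varepsilon T}\mu(B')$ outside a negligible event.

The affine function $e^t\ell_{x_t,\bar y}(\,\cdot-x_t)-b$ has supremum $\gg e^{-\varepsilon T}$ in absolute value on $B'$. It is $O(\rho)$ at $x$ whenever $|\xi-b|\le\rho$ and $\rho\ge e^{-\tau}$. By goodness the probability in \eqref{frostman} is $O(e^{(1+\alpha)\varepsilon T}\rho^\alpha)$. Since $\varepsilon$ is arbitrary, \eqref{frostman} follows.
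\end{proof}

\section{A heat inequality for information}

In this section $t\ge t_0$, $0<\tau\le\gamma L/8$ and $t+\tau\le T$, and $\xi$ is given by Lemma~\ref{step} with $x'=x_{t+\tau}$.

\subsection{Local coordinates}
Let $Z=[z_t]_{\gamma L/2}$ and let $z_Z$ be the centre of this cell. Write
$$
z_t=\exp(Y)z_Z,\qquad Y=\begin{pmatrix}Y_0&Y_+\\Y_-&-Y_0\end{pmatrix},\qquad\|Y\|\ll e^{-\gamma L/2},
$$
and regard $Y$ as the point $(Y_+,Y_0,Y_-)$ of $\R^3$. Put
$$
\pi_1^\xi Y=Y_+-2\xi Y_0-\xi^2Y_-,\qquad\pi_2^\xi Y=(\pi_1^\xi Y,\ Y_0+\xi Y_-).
$$
For $\Phi=a_\tau u(\xi)$ we have $\Phi z_t=\exp(\Ad(\Phi)Y)\,\Phi z_Z$, and
\begin{equation}\label{adjoint}
\Ad(\Phi)Y=\bigl(e^\tau\pi_1^\xi Y,\ Y_0+\xi Y_-,\ e^{-\tau}Y_-\bigr).
\end{equation}
This vector is $O(e^{-3\gamma L/8})$. By Lemma~\ref{nondiv} and \eqref{recursion}, outside a negligible event the exponential charts at $z_Z$ and $\Phi z_Z$ are uniformly bi-Lipschitz on balls of radius $e^{-\gamma L/4}$.

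For $\gamma L/2\le s\le3L$ write $\cC_s=(\cF_t,Z,[Y]_s)$. Given $\cF_t$, the variables $[z_t]_s$ and $(Z,[Y]_s)$ essentially determine each other. Therefore
\begin{equation}\label{Delta}
\Delta(s):=\iota([Y]_{s+\tau}\mid\cC_s)\approx h_t(s+\tau)-h_t(s).
\end{equation}
For $i=1,2$ define
$$
I_i(s)=\iota\bigl([\pi_i^\xi Y]_{s+\tau}\mid\cC_s,\xi\bigr).
$$
Given $\cF_t$, the pair $(Z,Y)$ is a function of $y$, while $\xi$ and $\cF_{t+\tau}$ are functions of $x$. So the conditional law of $\xi$ given $\cC_s$ and $Y$ is its law given $\cF_t$, and further conditioning on $\cF_{t+\tau}$ does not change $I_i(s)$.

\subsection{Projections in one layer}

\begin{lemma}\label{sub}
$I_i(s)\succeq\frac i3\Delta(s)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be conditionally independent copies of $\xi$ given $(\cF_t,y)$, and let $I_i^{(1)},I_i^{(2)},I_i^{(3)}$ be the corresponding values of $I_i(s)$. We claim that
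\begin{equation}\label{shearer}
I_i^{(1)}+I_i^{(2)}+I_i^{(3)}\succeq i\,\Delta(s).
\end{equation}
In proving this, all information is conditioned on $(\cC_s,\xi_1,\xi_2,\xi_3)$, which changes none of the terms. By \eqref{frostman}, for every $\varepsilon>0$ the $\xi_j$ are $e^{-\varepsilon T}$-separated outside a negligible event.

The three linear forms $\pi_1^{\xi_j}$ have determinant $\pm2\prod_{j<l}(\xi_j-\xi_l)$. So the three variables $[\pi_1^{\xi_j}Y]_{s+\tau}$ essentially determine $[Y]_{s+\tau}$. The case $i=1$ follows from the chain rule and Lemma~\ref{info}(a).

The kernel of $\pi_2^{\xi_j}$ is spanned by $(-\xi_j^2,-\xi_j,1)$. These three vectors also have a Vandermonde determinant. Let $V_1,V_2,V_3$ be the coordinates of $Y$ in this basis, rounded at level $s+\tau$. Then $[\pi_2^{\xi_j}Y]_{s+\tau}$ and $(V_l)_{l\ne j}$ essentially determine each other, and so do $[Y]_{s+\tau}$ and $(V_1,V_2,V_3)$. By Lemma~\ref{info}(a),
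\begin{align*}
\iota(V_1,V_2)&=\iota(V_1)+\iota(V_2\mid V_1),\\
\iota(V_1,V_3)&\succeq\iota(V_1)+\iota(V_3\mid V_1,V_2),\\
\iota(V_2,V_3)&\succeq\iota(V_2\mid V_1)+\iota(V_3\mid V_1,V_2).
\end{align*}
The right sides add up to $2\iota(V_1,V_2,V_3)$. This proves \eqref{shearer} for $i=2$.

Now let $p$ be the probability that $I_i(s)<\frac i3\Delta(s)-\varepsilon T$. By Jensen's inequality, this happens for all three copies with probability at least $p^3$. That event is negligible by \eqref{shearer}, so $p$ is exponentially small in $T$.
\end{proof}

\begin{lemma}\label{positive}
Let $t=t_j$ with $j<J$, let $\tau=\tau_0$, and let $\gamma L\le s\le2L$ and $\tau_0/n_0\le r\le\tau_0$. Then $\iota([Y]_{s+r}\mid\cC_s)\succeq2\kappa r$.
\end{lemma}

\begin{proof}
Put $W=(\cF_t,[y]_{t+s})$. Replacing $y$ by $y'$ multiplies $z_t$ on the left by
$$
a_tR_{y'-y}a_{-t}=\exp\left((y'-y)\begin{pmatrix}0&e^t\\-e^{-t}&0\end{pmatrix}\right).
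$$
If $y,y'$ lie in the same interval of level $t+s$, the two points are thus at distance $\asymp e^t|y-y'|\ll e^{-s}$, outside the negligible event of Lemma~\ref{nondiv}. Hence $W$ essentially determines $\cC_s$, and $(W,\cC_s,[Y]_{s+r})$ essentially determines $[y]_{t+s+r}$. By Lemma~\ref{info},
$$
\iota([Y]_{s+r}\mid\cC_s)\succeq\iota([Y]_{s+r}\mid\cC_s,W)\approx\iota(\cC_s,[Y]_{s+r}\mid W)\succeq\iota([y]_{t+s+r}\mid W).
$$
By independence the last term equals $\iota([y]_{t+s+r})-\iota([y]_{t+s})$. Now use \eqref{beta} and \eqref{slope}.
\end{proof}

\begin{lemma}\label{super}
Let $t=t_j$ with $j<J$, let $\tau=\tau_0$ and let $\gamma L\le s\le2L$. Let $\chi_j(s)$ be the indicator of the event $h_t(s+\tau)-h_t(s)\le(3-\gamma)\tau$. Then
$$
I_1(s)\succeq\tfrac13\Delta(s)+\varepsilon_1\tau\chi_j(s).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{sub} we need only consider the event $\chi_j(s)=1$. Condition on $\cC_s$ and rescale $[Y]_s$ to the unit cube. The cubes of level $s+\tau$ then have side $\delta\asymp e^{-\tau}$. Call such a cube \emph{regular} if, for each $1\le i\le n_0$, its ancestor of level $s+i\tau/n_0$ has conditional probability at most $e^{-\kappa i\tau/n_0}$. For an integer $l\ge0$, let $\cA_l$ be the set of regular cubes with conditional probability in $(e^{-l-1},e^{-l}]$.

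By Lemma~\ref{positive} and \eqref{Delta}, outside a negligible event, $\chi_j(s)=1$ implies that $[Y]_{s+\tau}\in\cA_l$ with $l=\lfloor\Delta(s)\rfloor\le(3-\frac34\gamma)\tau$. There are $O(T)$ such $l$. So we may also disregard those $\cA_l$ whose total conditional probability is less than $\delta^{\varepsilon_0/4}$. For the others,
$$
\delta^{\varepsilon_0/4}e^l\le\#\cA_l\le e^{l+1}\le\delta^{-3+\gamma/2}.
$$
By regularity, the number of cubes of $\cA_l$ meeting a ball of radius $\rho\ge\delta$ is
$$
\ll e^l\rho^\kappa\delta^{-1/n_0}\le\delta^{-\varepsilon_0/2}\rho^\kappa\#\cA_l.
$$

Let $\nu$ be the conditional law of the direction of $(1,-2\xi,-\xi^2)$. If this direction lies within $\rho$ of a given plane, then a quadratic polynomial of norm $\asymp1$ is $O(\rho)$ at $\xi$. This confines $\xi$ to two intervals of length $O(\rho^{1/2})$. By \eqref{frostman} and $\kappa\le\alpha/2$, the measure $\nu$ satisfies the hypothesis of Theorem~\ref{bourgain} outside a negligible event.

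Call an interval of level $s+\tau$ \emph{heavy} if its preimage under $\pi_1^\xi$ meets more than $\delta^{\varepsilon_0/2}(\#\cA_l)^{2/3}$ cubes of $\cA_l$. There are $O(\delta^{-\varepsilon_0/2}(\#\cA_l)^{1/3})$ heavy intervals. By Theorem~\ref{bourgain}, for $\xi$ outside a set of conditional probability $\delta^{\varepsilon_0}$, fewer than $\delta^{\varepsilon_0}\#\cA_l$ cubes of $\cA_l$ meet their preimages. The cubes of $\cA_l$ have comparable probabilities, and $Y$ and $\xi$ are conditionally independent. So outside a negligible event the interval $[\pi_1^\xi Y]_{s+\tau}$ is not heavy. Its probability, given $\cC_s$, $\xi$ and the event $[Y]_{s+\tau}\in\cA_l$, is then
$$
\ll\delta^{\varepsilon_0/2}(\#\cA_l)^{-1/3}\le\delta^{\varepsilon_0/3}e^{-l/3}.
$$
Finally, Lemma~\ref{info}(a) removes the conditioning on the variable that records which $\cA_l$, if any, contains $[Y]_{s+\tau}$.
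\end{proof}

\subsection{Combining the layers}

\begin{proposition}\label{heat}
For $\gamma L\le s\le2L$,
$$
h_{t+\tau}(s)\succeq\tfrac13\bigl(h_t(s-\tau)+h_t(s)+h_t(s+\tau)\bigr).
$$
If $t=t_j$ with $j<J$ and $\tau=\tau_0$, one may add $\varepsilon_1\tau_0\chi_j(s)$ to the right side.
\end{proposition}

\begin{proof}
Condition on $\cF_{t+\tau}$, which determines $\Phi$. By \eqref{recursion}, the cell $[z_{t+\tau}]_s$ locates $z_t$ to within $O(e^{\tau-s})$, so it essentially determines $Z$. In view of \eqref{adjoint}, the variables
$$
[z_{t+\tau}]_s\qquad\text{and}\qquad\bigl(Z,\ [Y]_{s-\tau},\ [\pi_2^\xi Y]_s,\ [\pi_1^\xi Y]_{s+\tau}\bigr)
$$
therefore essentially determine each other. Apply the chain rule in the order displayed, and in the last term condition additionally on $[Y]_s$. By Lemma~\ref{info} we get
$$
h_{t+\tau}(s)\succeq h_t(s-\tau)+I_2(s-\tau)+I_1(s).
$$
Now use Lemma~\ref{sub}, Lemma~\ref{super} where it applies, and \eqref{Delta}.
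\end{proof}

Let $\mathcal S\subset[\gamma L,2L]$ be an arithmetic progression with difference $\tau$, and let $\bar h_t$ be the mean of $h_t$ over $\mathcal S$. The second differences of $h_t$ telescope when summed over $\mathcal S$, and by \eqref{lip} their sum is $\succeq-3\tau$. Hence
\begin{equation}\label{mean}
\bar h_{t+\tau}\succeq\bar h_t-\frac{\tau}{\#\mathcal S}.
\end{equation}
When $t=t_j$ with $j<J$ and $\tau=\tau_0$, we may add $\varepsilon_1\tau_0p_j$ on the right, where $p_j$ is the mean of $\chi_j$ over $\mathcal S$.

\section{Almost full dimension}

\begin{proposition}\label{full}
Let $T'=T-L/2$. Then $h_{T'}(L)\succeq(3-12\gamma)L$.
\end{proposition}

\begin{proof}
\textbf{Claim 1.} $\max_{j<J}h_{t_j}(2L)\succeq(6-11\gamma)L$.

Take $\tau=\tau_0$ and $\mathcal S=\tau_0\Z\cap[\gamma L,2L)$, which has $(2-\gamma)m\ge m$ elements. Sum \eqref{mean} over $j<J$ and use \eqref{lip}. This gives
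$$
6L\succeq\bar h_{t_J}\succeq\sum_{j<J}\Bigl(\varepsilon_1p_j-\frac1m\Bigr)\tau_0.
$$
If $p_j>\gamma$ for all $j$, the right side is at least $J\varepsilon_1\gamma\tau_0/2\ge7L$. So outside a negligible event $p_j\le\gamma$ for some $j$. For this $j$, at least $(1-\gamma)(2-\gamma)m$ of the increments $h_{t_j}(s+\tau_0)-h_{t_j}(s)$, $s\in\mathcal S$, exceed $(3-\gamma)\tau_0$. All the increments are $\succeq0$. The claim follows because $(1-\gamma)(2-\gamma)(3-\gamma)\ge6-11\gamma$.

\medskip
\textbf{Claim 2.} $h_{T'}(L)-3L\succeq h_{t_j}(2L)-6L-\gamma L$ for each $j<J$.

Take $\tau=(T'-t_j)/n$, where the fixed integer $n$ is so large that $\tau\le\gamma\lambda L/8$. Let $\mathcal S=(L+\tau\Z)\cap[L,2L]$, so that $\#\mathcal S\ge L/\tau$. Applying \eqref{mean} $n$ times gives
$$
\bar h_{T'}\succeq\bar h_{t_j}-\frac{n\tau^2}L\ge\bar h_{t_j}-\frac{T\tau}L\ge\bar h_{t_j}-\gamma L.
$$
By \eqref{lip}, $h_t(s)-3s$ is nonincreasing in $s$ up to $\approx$. Its mean over $\mathcal S$ is therefore $\preceq h_{T'}(L)-3L$ at time $T'$, and $\succeq h_{t_j}(2L)-6L$ at time $t_j$. This proves the claim.

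\medskip
The proposition follows from the two claims, since $J$ is fixed.
\end{proof}

\section{Completing the proof of Proposition \ref{key}}\label{end}

Let $\sigma$ be the conditional law of $z_{T'}$ given $\cF_{T'}$, restricted to those points that have $\inj\ge e^{-L/2}$ and whose cell of level $L$ has conditional probability at most $e^{-(3-13\gamma)L}$. By Lemma~\ref{nondiv} and Proposition~\ref{full}, the discarded part is a negligible event.

Convolve $\sigma$ with normalised Haar measure on the ball of radius $e^{-L}$ about the identity of $G$. The result has a density $F$ with respect to $m_X$ satisfying $\|F\|_1\le1$ and $\|F\|_\infty\ll e^{13\gamma L}$. By the choice of $\gamma$,
\begin{equation}\label{L2}
\|F\|_2^2\ll e^{c_1L/2}.
\end{equation}

Apply Lemma~\ref{step} with $t=T'$, $\tau=L/2$ and $x'=x$, and put $\Phi_\xi=a_{L/2}u(\xi)$. The function $\varphi\circ\Phi_\xi$ has Lipschitz constant $O(e^{L/2})$. Given $\cF_{T'}$, the point $z_{T'}$ is independent of $x$. So by \eqref{recursion}, the left side of \eqref{keyeq} is at most
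\begin{equation}\label{reduce}
\E\,\Bigl|\E\bigl[\varphi(a_TR_yf(x)\Gamma)\bigm|x,\bar y\bigr]\Bigr|\le\E\,|\langle F,\varphi\circ\Phi_\xi\rangle|+e^{-c_2T}
\end{equation}
for some $c_2>0$.

Condition on $\cF_{T'}$, which fixes $F$, and let $\xi'$ be an independent copy of $\xi$. Write $|\langle F,\varphi\circ\Phi_\xi\rangle|=\langle F,\,e(\xi)\,\varphi\circ\Phi_\xi\rangle$ with $e(\xi)=\pm1$. The Cauchy--Schwarz inequality gives
$$
\E_\xi|\langle F,\varphi\circ\Phi_\xi\rangle|\le\|F\|_2\Bigl(\E_{\xi,\xi'}|\langle\varphi\circ\Phi_\xi,\varphi\circ\Phi_{\xi'}\rangle|\Bigr)^{1/2}.
$$
We have $\Phi_\xi\Phi_{\xi'}^{-1}=u(e^{L/2}(\xi-\xi'))$. If $|\xi-\xi'|>e^{-L/4}$, then by \eqref{mixing} the inner product on the right is $O(e^{-c_0L/4})$. To the other pairs apply \eqref{frostman} with $\varepsilon T=c_1L/4$. Outside a negligible set of values of $\cF_{T'}$, the mean over $\xi,\xi'$ is thus $O(e^{-3c_1L/4})$. With \eqref{L2} this gives
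$$
\E_\xi|\langle F,\varphi\circ\Phi_\xi\rangle|\ll e^{-c_1L/8}.
$$
For the remaining values of $\cF_{T'}$ this expectation is at most $1$.

Since $L=\lambda T$, it follows from \eqref{reduce} that the left side of \eqref{keyeq} is exponentially small in $T$ along our sequence. This contradicts Lemma~\ref{branch} and proves Proposition~\ref{key}. \qed

\begin{thebibliography}{99}

\bibitem{BH} T. B\'enard and W. He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, arXiv:2409.08061.

\bibitem{BHZ2} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.

\bibitem{BDG} V. Beresnevich, S. Datta and A. Ghosh, \emph{Good functions, measures, and the Kleinbock--Tomanov conjecture}, arXiv preprint, 2022.

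\bibitem{Bo89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989).

\bibitem{Bo10} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010).

\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. 24 (2011).

\bibitem{FSU} L. Fishman, D. Simmons and M. Urba\'nski, \emph{Diophantine properties of measures invariant with respect to the Gauss map}, arXiv:1208.2088.

\bibitem{FFT} L. Flaminio, G. Forni and J. Tanis, \emph{Effective equidistribution of twisted horocycle flows and horocycle maps}, Geom. Funct. Anal. 26 (2016).

\bibitem{FKR} G. Forni, A. Kanigowski and M. Radziwi{\l}{\l}, \emph{Horocycle flows at product of two primes}, arXiv preprint, 2024.

\bibitem{He} W. He, \emph{Orthogonal projections of discretized sets}, J. Fractal Geom. 7 (2020).

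\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012).

\bibitem{Ka} A. Katz, \emph{On mixing and sparse ergodic theorems}, J. Mod. Dyn. 17 (2021).

\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004).

\bibitem{KM96} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).

\bibitem{KM98} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

\bibitem{KT} D. Kleinbock and G. Tomanov, \emph{Flows on $S$-arithmetic homogeneous spaces and applications to metric Diophantine approximation}, Comment. Math. Helv. 82 (2007).

\bibitem{LMW} E. Lindenstrauss, A. Mohammadi and Z. Wang, \emph{Effective equidistribution for some one parameter unipotent flows}, arXiv preprint, 2022.

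\bibitem{Ma} G. Margulis, \emph{Problems and conjectures in rigidity theory}, in Mathematics: Frontiers and Perspectives, Amer. Math. Soc., 2000.

\bibitem{SU} P. Sarnak and A. Ubis, \emph{The horocycle flow at prime times}, J. Math. Pures Appl. 103 (2015).

\bibitem{Sh} N. Shah, \emph{Limit distributions of polynomial trajectories on homogeneous spaces}, Duke Math. J. 75 (1994).

\bibitem{Shao} L. Shao, \emph{Khintchine dichotomy for images of self-similar measures and almost random walks}, arXiv:2610.13099.

\bibitem{TV} J. Tanis and P. Vishe, \emph{Uniform bounds for period integrals and sparse equidistribution}, Int. Math. Res. Not. (2015).

\bibitem{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).

\bibitem{Wi} M. Wierdl, \emph{Pointwise ergodic theorem along the prime numbers}, Israel J. Math. 64 (1988).

\end{thebibliography}

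\end{document}
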